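\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}[section]
\newtheorem{question}[problem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\maol}{\operatorname{maol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGaL}{\operatorname{P\Gamma L}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Sym}{\mathcal{S}}
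\newcommand{\h}{\mathfrak{h}}
\newcommand{\as}{\mathfrak{a}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}

\begin{document}

\title{Optimal bounds on the composition factors of finite groups with a large automorphism orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group with an $\Aut(G)$-orbit of length at least $\rho|G|$. Bors proved that $\rho$ bounds the orders, but not the multiplicities, of the nonabelian composition factors of $G$. We determine the optimal bound on the orders for all sufficiently small $\rho$: it is exactly $\frac12(2\lfloor 1/\rho+1/2\rfloor)!$. For non-alternating factors the optimal bound is $\exp(\Theta(1/\rho))$, and the largest possible number of nonabelian chief factors is $\Theta(1/\rho^2)$. We also show that among all finite groups with a given nonabelian composition factor $S$, the almost simple ones have the largest orbit proportion up to an absolute constant factor. This factor can be omitted if $S$ is alternating of degree at least $7$, or of Lie type with large rank or characteristic, but not in general.
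\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

One way to measure the symmetry of a finite group is to ask how much of it a single automorphism orbit can fill. Elementary abelian groups consist of one orbit and the identity, whereas nonabelian composition factors force all orbits to be smaller. This paper determines the size of that effect, in terms of the following quantities.

\begin{definition}
Let $G$ be a finite group and $S$ a nonabelian finite simple group.
\begin{enumerate}
\item As in \cite{Bor}, $\maol(G):=\frac{1}{|G|}\max_{g\in G}|g^{\Aut(G)}|$.
\item $\mu(S)$ is the supremum of $\maol(H)$ over all finite groups $H$ having $S$ as a composition factor.
\item $\as(S)$ is the maximum of $\maol(H)$ over the groups $H$ with $S\leq H\leq\Aut(S)$.
\end{enumerate}
\end{definition}

The main theorem of Bors \cite[Theorem 1.1.2]{Bor} has three parts. First, $G$ is solvable if $\maol(G)>\frac{18}{19}$. Second, there is a function $f$ such that $\maol(G)\geq\rho$ implies $|S|\leq f(\rho)$ for every nonabelian composition factor $S$ of $G$. Third, for each $S$ some constant $c(S)>0$ is \emph{admissible}, meaning that $S$ occurs with unbounded multiplicity in groups $G$ with $\maol(G)\geq c(S)$. No rate of growth for $f$ is stated there, and the constants shown to be admissible are those below $\maol(\Aut(S))$. We know of no later sharpening of the last two parts. Our first theorem gives sharp forms of the second part.

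\begin{theorem}\label{thmA}
There are absolute constants $\rho_0>0$ and $C>1$ such that the following hold for every $\rho\in(0,1]$ and every finite group $G$ with $\maol(G)\geq\rho$.
\begin{enumerate}
\item If $\rho\leq\rho_0$, then every nonabelian composition factor of $G$ has order at most
\[
\frac12\left(2\left\lfloor\frac1\rho+\frac12\right\rfloor\right)!.
\]
\item Every nonabelian, non-alternating composition factor of $G$ has order at most $C^{1/\rho}$.
\item If $S_1^{n_1},\ldots,S_t^{n_t}$, with $S_i$ simple, are the nonabelian factors in a chief series of $G$, listed with repetitions, then $|S_1|\cdots|S_t|\leq C^{1/\rho^2}$. In particular, $t=O(1/\rho^2)$.
\end{enumerate}
The bound in (1) is attained for every $\rho\leq\rho_0$. As $\rho\to0$, the bound in (2) and both bounds in (3) are optimal apart from the values of the constants.
\end{theorem}

Our second theorem concerns the best constant in the third part.

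\begin{theorem}\label{thmB}
There is an absolute constant $C$ such that the following hold for every nonabelian finite simple group $S$.
\begin{enumerate}
\item The supremum of the admissible constants $c(S)$ is $\mu(S)$.
\item $\as(S)\leq\mu(S)\leq C\,\as(S)$.
\item If $S$ is of Lie type and its untwisted rank or its characteristic is at least $C$, then $\mu(S)=\as(S)$. If $m\geq7$, then $\mu(\Alt_m)=\as(\Alt_m)=2/m'$, where $m'$ is the largest odd integer not exceeding $m$.
\item If $S=\PSL_2(3^f)$ with $f\geq5$ prime, then $\mu(S)\geq\frac43\as(S)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}
\item We do not compute $\rho_0$ or $C$. Some restriction on $\rho$ is needed in Theorem \ref{thmA}(1); see Section \ref{sec4}.
\item Theorem \ref{thmA}(3) shows that the unbounded multiplicities found by Bors are always concentrated in boundedly many chief factors.
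\item The solvability threshold is not studied here. Our proofs depend on the classification of the finite simple groups.
\end{enumerate}
\end{remark}

\subsection{Overview of the paper}

We take three ideas from \cite{Bor}: the reduction to groups with socle $S^n$, the description of conjugacy classes in a coset of $S^n$ by multinomial distributions, and the use of power maps to produce many orbits of equal length. Lemma \ref{lemCoset} sharpens the multinomial estimate, and Lemma \ref{lemSimple} deals with almost simple groups.

For an outer automorphism of order $e$, power maps save a factor of about $\phi(e)$, whereas the comparison with almost simple groups requires a factor of $e$. The ratio $e/\phi(e)$ is unbounded, and our main task is to recover it. This is done by Lemma \ref{lemSieve}, which extends a theorem of Muzychuk on full cycles to rational classes of permutations with any number of cycles. It rests on Lemma \ref{lemPrim} about primitive groups. The estimates are combined in Lemma \ref{lemKey}. Section \ref{sec3} deduces the theorems, and Section \ref{sec4} describes what remains open.

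\subsection{Notation and terminology}

We write $X\ll Y$ or $Y\gg X$ if $X\leq cY$ for an absolute constant $c$. The symmetric and alternating groups are $\Sym_m$ and $\Alt_m$. Fixed points of permutations count as cycles. The Tits group is counted as sporadic. We use the standard facts that $|\Out(S)|\ll\log|S|$ for simple $S$, and that $\Aut(H)$ is the normalizer of $H$ in $\Aut(S)$ when $S\leq H\leq\Aut(S)$.

For a set $\pi$ of primes, $\pi'$ is its complement, $x_\pi$ is the $\pi$-part of a group element $x$, and $\langle x\rangle_\pi:=\langle x_\pi\rangle$. For finite $\pi$ we put $\theta(\pi):=\prod_{p\in\pi}(1-1/p)$. Mertens' theorem gives
\begin{equation}\label{eqMertens}
\theta(\pi)^{-1}\ll\log(2+|\pi|).
\end{equation}
For a positive integer $n$ we put $\theta(n):=\phi(n)/n$, where $\phi$ is Euler's function. The \emph{rational class} $R_A(g)$ of an element $g$ of a finite group $A$ is the set of generators of the $A$-conjugates of $\langle g\rangle$.

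Let $x\in X\wr\Sym_n$. The \emph{cycles of $x$} are those of its image in $\Sym_n$. If $\omega$ lies on a cycle of length $l$, the $\omega$-th coordinate of $x^l$ is a \emph{cycle product} of $x$. Its $X$-class depends only on the cycle. Two elements of $X\wr\Sym_n$ are conjugate exactly when they give the same multiset of pairs (length of cycle, class of cycle product); see \cite[Lemma 2.2.5(1)]{Bor}. If $j$ is prime to $\ord(x)$, the cycle products of $x^j$ are the $j$-th powers of those of $x$.

\section{Five lemmas for proving Theorems \ref{thmA} and \ref{thmB}}

\subsection{Conjugacy classes in a coset of the socle}

Let $S$ be a nonabelian finite simple group. For $\alpha\in\Aut(S)$ with coset $a=S\alpha\in\Out(S)$, put
\[
\h(\alpha):=\frac{|\alpha^{\Aut(S)}\cap S\alpha|}{|S|}=\frac{|\Cent_{\Out(S)}(a)|}{|\Cent_{\Aut(S)}(\alpha)|}.
\]
Let $\h(a)$ and $\h(S)$ be the maxima of $\h(\alpha)$ over $a$ and over $\Aut(S)$ respectively. By \cite[Lemma 2.4.2(1)]{Bor},
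\begin{equation}\label{eqBors}
\h(S)\leq\tfrac{18}{19}.
\end{equation}

\begin{definition}
Let $x\in\Aut(S^n)=\Aut(S)\wr\Sym_n$. The \emph{type} of a cycle of $x$ consists of its length and the $\Out(S)$-class of the image of its cycle product. We set $P(x):=|x^{\Aut(S^n)}\cap S^nx|/|S^n|$.
\end{definition}

\begin{lemma}\label{lemCoset}
Suppose that $x\in\Aut(S^n)$ has $k$ cycles, of $s$ different types. Let $a\in\Out(S)$ be the image of a cycle product belonging to a most frequent type.
\begin{enumerate}
\item $P(x)\leq\h(a)\leq\h(S)$.
\item If $k\geq2$, then $P(x)\leq2\h(S)^2$ and $sP(x)\ll\h(a)\sqrt{\h(S)/k}$.
\end{enumerate}
\end{lemma}

Statement (1) is due to Bors \cite[Lemmas 2.2.5 and 2.3.1]{Bor}. It reappears in the proof of (2).

\begin{proof}
For $b\in\Out(S)$, draw $m$ elements independently and uniformly from the coset $b$, and record the multiset of their $\Aut(S)$-classes. Let $Q_m(b)$ be the largest probability of an outcome. Then $Q_1(b)=\h(b)$ and $Q_2(b)\leq2\h(b)^2$. Conditioning on the last draw gives $Q_{m+1}(b)\leq Q_m(b)$. We claim that
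\begin{equation}\label{eqQ}
Q_m(b)\ll\h(b)^{3/2}m^{-1/2}\qquad(m\geq2).
\end{equation}
By Stirling's formula, a multinomial distribution with $m$ trials and $t$ outcomes, each of probability at least $\frac1{19}$, has all point masses $\ll m^{-(t-1)/2}$. If $\h(b)\geq\frac1{10}$, then by \eqref{eqBors} we may apply this with $t=2$ to a largest class and its complement, which gives \eqref{eqQ}. Otherwise the classes can be collected greedily into five sets, each of probability at least $\frac1{10}$. Then $Q_m(b)\ll m^{-2}$, and so $Q_m(b)\leq Q_2(b)^{3/4}Q_m(b)^{1/4}\ll\h(b)^{3/2}m^{-1/2}$.

For a uniformly random element of $S^nx$, the cycle products (one for each cycle) are independent, and each is uniform on a fixed coset of $S$. Let the types have multiplicities $m_1\geq\cdots\geq m_s$ and representatives $a_1=a,a_2,\ldots,a_s\in\Out(S)$. The conjugacy criterion gives
\[
P(x)\leq\prod_{i=1}^sQ_{m_i}(a_i)\leq Q_{m_1}(a)\,\h(S)^{s-1}.
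\]
This proves (1) and the first bound in (2). For $s=1$, the second bound follows from \eqref{eqQ}. For $s\geq2$, we have $Q_{m_1}(a)\ll\h(a)m_1^{-1/2}\leq\h(a)\sqrt{s/k}$, and $s^{3/2}\h(S)^{s-1}\ll\h(S)$ by \eqref{eqBors}.
\end{proof}

\subsection{Almost simple groups}

We need three results of Fulman and Guralnick.
\begin{itemize}
\item In the group of inner diagonal automorphisms of a group of Lie type of untwisted rank $r$ and parameter $q$, all element centralizers have order $\gg q^r/r^2$ \cite[Theorem 6.15]{FG12}.
\item In $\operatorname{O}^{\pm}_{2r}(2)$, all element centralizers have order $\gg2^r/r$ \cite[Theorem 6.13]{FG12}.
\item An element of the inverse transpose coset of $\GL_n(2)$ has a centralizer in $\GL_n(2)$ of order $\gg2^{n/2}/n$ \cite[Theorem 6.3]{FG04}.
\end{itemize}
The passage to a smaller field in the next proof follows the method of Hartley \cite[Section 4]{Har}.

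\begin{lemma}\label{lemSimple}
The following hold.
\begin{enumerate}
\item For $m\geq7$, we have $\h(\Alt_m)=2/(m-1)$ and $\as(\Alt_m)=\maol(\Alt_m)=2/m'$.
\item Let $S$ be simple of Lie type, of untwisted rank $r$ and characteristic $p$. Then $\as(S)\ll1/\log|S|$, and $\h(S)\to0$ as $\max\{r,p\}\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1): An element of $\Sym_m$ with $t$ fixed points has centralizer of order at least $t!\max\{1,m-t\}$. This is at least $m$ unless $t=1$, and for $t=1$ the order $m-1$ occurs only for $(m-1)$-cycles. So the least centralizer order is $m-1$, and among even permutations it is $m'$. Hence $\h(\Alt_m)=2/(m-1)$, $\maol(\Sym_m)=1/(m-1)$ and $\maol(\Alt_m)=2/m'$.

For (2): Let $\mathbf G$ be the ambient simple algebraic group of adjoint type. Let $\psi$ be its standard $p$-Frobenius map and $p_0:=p$, except for $B_2,F_4$ with $p=2$ and $G_2$ with $p=3$, where $\psi$ is the usual square root of that map and $p_0:=\sqrt p$. Let $\Gamma$ be the group of abstract automorphisms of $\mathbf G$ generated by $\psi$ and the algebraic automorphisms. There is a homomorphism $\deg:\Gamma\to\IZ$ with $\deg\psi=1$ whose kernel consists of the algebraic automorphisms. An element of degree $f>0$ is a Lang--Steinberg map with parameter $p_0^f$. For some such element $\sigma$ we have $S=O^{p'}(\mathbf G_\sigma)$ and $\Aut(S)=\Cent_\Gamma(\sigma)/\langle\sigma\rangle$; see \cite[Section 1.15 and Theorem 2.5.4]{GLS}. So $\deg$ induces a homomorphism $\Aut(S)\to\IZ/f\IZ$ that is trivial on $\mathbf G_\sigma$. Moreover $|\Out(S)|\ll rf$ and $\log|S|\ll r^2f\log p$.

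Let $\alpha\in\Aut(S)$ have image of order $e$ in $\IZ/f\IZ$, and put $u:=f/e$ and $q:=p_0^u$. Lift $\alpha$ to $\tilde\alpha\in\Cent_\Gamma(\sigma)$. By Euclid's algorithm, the abelian group $\langle\sigma,\tilde\alpha\rangle$ has generators $\tau,\gamma$ with $\deg\tau=u$ and $\deg\gamma=0$. Thus
\[
D:=\Cent_{\mathbf G_\sigma}(\alpha)=\Cent_{\mathbf G}(\gamma)_\tau .
\]
We claim that $|D|\gg q^{r/4}/r^2$. If $\gamma$ is inner, it is induced by an element of $\mathbf G_\tau$, and the first result quoted above applies.

If $\gamma$ is not inner, the type is $A_r$, $D_r$ or $E_6$, and $\tau$ defines an $\IF_q$-structure. By \cite[Theorem 7.2]{Ste}, $\gamma$ stabilizes a Borel subgroup $B$, with unipotent radical $U$, say. Comparing the images of $b\mapsto b^{-1}\gamma(b)$ on $B$ and on $B/U$ gives $\dim\Cent_B(\gamma)\geq\dim\Cent_{B/U}(\gamma)$. The latter is the number of $\gamma$-orbits on simple roots, which is at least $r/2$. A connected linear algebraic group of dimension $d$ over $\IF_q$ has at least $(q-1)^d$ rational points \cite[Lemma 3.5]{Nor}. This proves the claim for $q\geq3$. For $q=2$ we may assume $r>8$. In type $D_r$, $D$ has index $2$ in an element centralizer of $\operatorname{O}^\pm_{2r}(2)$. In type $A_r$, replacing $\tau$ by $\tau\gamma$ if necessary, we have $\mathbf G_\tau\cong\GL_{r+1}(2)$, and $\gamma$ acts as an element of the inverse transpose coset. The other two quoted results now prove the claim.

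Since $|\Cent_{\Aut(S)}(\alpha)|\geq e|D|$, we obtain
\[
\h(\alpha)\ll\frac{ru}{|D|}\ll\frac{r^3\log q}{q^{r/4}}.
\]
As $q\geq\sqrt p$, this tends to $0$ when $\max\{r,p\}\to\infty$. If $\alpha\in H$ and $S\leq H\leq\Aut(S)$, then $\alpha^{\Aut(H)}$ lies in one fibre of $H\to\IZ/f\IZ$, so its proportion in $H$ is at most $\h(\alpha)/e$. Finally,
\[
\frac{\h(\alpha)}{e}\log|S|\ll\h(\alpha)\,r^2u\log p\ll\frac{r^5(\log q)^2}{q^{r/4}}\ll1.\qedhere
\]
\end{proof}

\subsection{Cyclic subgroups with few orbits in primitive groups}

We show that a cyclic subgroup with few orbits is usually controlled by a few of its Sylow subgroups. We begin with matrices.

\begin{proposition}\label{propLin}
Let $k\geq6$ and $b\in\GL_d(q)$. Choose one root $\lambda_i$ of each of the distinct irreducible factors of the minimal polynomial of $b$, and suppose that
\[
\sum_i\big|\IF_q(\lambda_i)^*:\langle\lambda_i\rangle\IF_q^*\big|\leq k.
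\]
Then $\IF_q[b_J]=\IF_q[b]$ for some set $J$ of at most $2k^2$ primes.
\end{proposition}

\begin{proof}
We construct $J$ so that it contains the characteristic and distinct eigenvalues of $b$ have distinct $J$-parts. Then $b$ and $b_J$ have the same unipotent part, and their semisimple parts generate the same algebra, which suffices. Note that $\lambda_J\neq\lambda'_J$ exactly when $J$ contains a prime divisor of $\ord(\lambda/\lambda')$.

Let $\lambda_i$ have degree $e$ over $\IF_q$. If $e\leq k$, then at most $e-1$ primes separate $\lambda_i$ from its other Galois conjugates, and hence separate all these conjugates from one another. If $e>k$, Zsigmondy's theorem gives a prime $z$ modulo which $q$ has order $e$. As $z>k$ and $z\nmid q-1$, the hypothesis gives $z\mid\ord(\lambda_i)$. So $z$ alone separates the conjugates of $\lambda_i$.

After these choices, for $i<j$ at most one conjugate of $\lambda_j$ has the same $J$-part as $\lambda_i$. One more prime removes this coincidence together with its Galois conjugates. There are at most $k$ roots $\lambda_i$, so we have used at most $1+k^2+\binom k2\leq2k^2$ primes.
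\end{proof}

Let $m(T)$ be the least index of a proper subgroup of a nonabelian finite simple group $T$. We use the following results.
\begin{itemize}
\item $|T|\geq m(T)^2$, by Lev \cite{Lev}.
\item If $T$ is not alternating then, with finitely many exceptions, all elements of $\Aut(T)$ have order at most $m(T)$, and at most $m(T)^{3/4}$ unless $T\cong\PSL_d(q)$. This is due to Guest, Morris, Praeger and Spiga \cite[Theorem 1.1]{GMPS}.
\item A primitive group of degree $n$ with socle $\PSL_d(q)$ has order less than $n^9$, unless it acts on subspaces or on pairs of subspaces of complementary dimensions. This is due to Liebeck \cite{Lie}, and we need it only for large $d$.
\end{itemize}

\begin{lemma}\label{lemPrim}
There is an absolute constant $k_0$ with the following property. Let $k\geq k_0$, and let $L$ be a finite primitive group containing an element with at most $k$ cycles. Then one of the following holds.
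\begin{enumerate}
\item[(a)] $\Soc(L)$ is a power of $\Alt_m$ with $m>k^4$, and all prime divisors of $|L|$ are at most $m^2$.
\item[(b)] To each cyclic subgroup $Z\leq L$ with at most $k$ orbits one can assign a set $J(Z)$ of at most $k^8$ primes, depending only on the conjugacy class of $Z$, so that two such subgroups $Z,\tilde Z$ commute elementwise whenever $Z_J=\tilde Z_J$ for some $J\supseteq J(Z)\cup J(\tilde Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $k_0$ is taken sufficiently large. Let $n$ be the degree of $L$, and let $Z=\langle y\rangle\leq L$ have at most $k$ orbits.

Suppose first that $L\leq\AGL(V)$ with $V=\IF_p^d$, and view $\AGL(V)$ inside $\GL_{d+1}(p)$. Let $V_1$ be the generalized $1$-eigenspace of the linear part of $y$. Then $y$ has a fixed point on $V/V_1$, so its linear part has at most $k-1$ orbits on the nonzero vectors of $V/V_1$. Each root $\lambda_i\neq1$ gives an irreducible submodule of $V/V_1$, which accounts for $|\IF_p(\lambda_i)^*:\langle\lambda_i\rangle|$ of these orbits. The root $1$ contributes $1$ to the sum in Proposition \ref{propLin}. That proposition therefore supplies a set $J(Z)$, which works equally for all conjugates of $Z$. Subgroups $Z,\tilde Z$ as in (b) then span the same commutative algebra, so (b) holds.

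Now let $\Soc(L)=T^j$ with $T$ nonabelian simple, so that $L\leq\Aut(T)\wr\Sym_j$. Put $m:=m(T)$. By the O'Nan--Scott theorem \cite{LPS}, either $n\geq|T|^{j/2}$, or $L\leq L_0\wr\Sym_j$ in product action on $\Delta^j$, where $L_0$ is primitive on $\Delta$ with socle $T$ (possibly $j=1$). In both cases $n\geq m^j\geq5^j$. Let $l_i$ and $\beta_i\in\Aut(T)$ be the cycle lengths and cycle products of $y$ as an element of $\Aut(T)\wr\Sym_j$. Then
\[
n/k\leq\ord(y)=\lcm_i\big(l_i\ord(\beta_i)\big)\leq2^j|\Aut(T)|.
\]
Since $|T|\leq m!$, it follows that $j\ll\log k+m\log m$. Also $|\Out(T)|\ll m\log m$. Hence all prime divisors of $|L|$ are at most $\max\{m,k^4\}^2$. If $m\leq k^4$, then (b) holds with $J(Z)$ the set of all these primes. If $m>k^4$ and $T$ is alternating, then (a) holds.

We may thus assume that $m>k^4$, that $T$ is not alternating, and that $T$ is not one of the exceptions in \cite[Theorem 1.1]{GMPS}. In the inequality
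\[
k\geq\frac{n}{m^j}\prod_i\frac{m^{l_i}}{l_i\ord(\beta_i)}
\]
every factor is at least $1$, and a factor with $l_i\geq2$ would be at least $m/2>k$. So all $l_i=1$, $n\leq km^j$, and
\begin{equation}\label{eqOrd}
\ord(\beta_i)\geq m/k>m^{3/4}.
\end{equation}
Thus $T=\PSL_d(q)$. As $m$ is large, $m=(q^d-1)/(q-1)$ and $|T|\geq m^3/4$, whence $|T|^{j/2}>km^j$. So the action is a product action with $|\Delta|\leq km$, and $y=(\beta_1,\ldots,\beta_j)$. The product of the numbers of cycles of the $\beta_i$ on $\Delta$ is at most $k$. At most one $\beta_i$ is a single cycle, since two would give $y$ at least $|\Delta|>k$ cycles. Hence $j\leq2^{j-1}\leq k$.

Fix $\beta=\beta_i$. An element of $\PGaL_d(q)$ of order $e$ modulo $\PGL_d(q)$ has order at most $eq^{d/e}$. Indeed, the $e$-th power of a semilinear lift is a matrix similar to its image under a field automorphism of order $e$, so its minimal polynomial is defined over $\IF_{q^{1/e}}$. Apply this to $\beta^2\in\PGaL_d(q)$, noting that $e\leq\log_2m$ and $q^d\leq m^2$. If $e\geq3$, then $\ord(\beta)\leq2m^{2/3}\log_2m$, contrary to \eqref{eqOrd}. So $\beta_{\{2\}'}\in\PGL_d(q)$.

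Let $E(\beta)$ be the $\IF_q$-algebra spanned by the preimage in $\GL_d(q)$ of $\langle\beta\rangle\cap\PGL_d(q)$. It is commutative of dimension at most $d$. We claim that $E(\beta_J)=E(\beta)$ for some set $J=J(\beta)$ of at most $2k^2+1$ primes with $2\in J$.

If $d\leq k$, start with $\{2\}$ and keep adding a prime that enlarges the algebra. This stops after fewer than $d$ steps.

If $d>k$, then $|\Delta|\leq km<2dq^{d-1}$, so $|T|>|\Delta|^9$. The actions in Liebeck's theorem other than those on points and on hyperplanes have degree at least $q^{2d-4}>|\Delta|$. Up to duality, $\Delta$ is therefore the set of projective points, and $\beta\in\PGaL_d(q)$. As $q^{d/2}\leq m^{2/3}$, the order bound above and \eqref{eqOrd} now give $\beta\in\PGL_d(q)$. Let $b\in\GL_d(q)$ be a lift. The summands in Proposition \ref{propLin} count the cycles of $\beta$ on the points of pairwise nonisomorphic irreducible submodules, so their sum is at most $k$. The claim follows.

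The defining property of $J(\beta)$ depends only on the $\Aut(T)$-class of $\langle\beta\rangle$, so we choose one set for each class. Put $J(Z):=\bigcup_iJ(\beta_i)$, a set of at most $k(2k^2+1)\leq k^8$ primes. Let $\tilde Z=\langle(\tilde\beta_1,\ldots,\tilde\beta_j)\rangle$ and $J$ be as in (b). Then $E(\beta_i)=E(\tilde\beta_i)$ for each $i$. The $J'$-parts of $\beta_i$ and $\tilde\beta_i$ have odd order, so they lift to this algebra and commute. Thus $Z_{J'}$ and $\tilde Z_{J'}$ commute with each other and with $Z_J=\tilde Z_J$, which proves (b).
\end{proof}

\subsection{Rational classes in permutation groups}

Muzychuk \cite{Muz} proved that a subgroup of $\Sym_n$ has at most $\phi(n)$ conjugacy classes of $n$-cycles. Equivalently, its proportion of $n$-cycles is at most $\theta(n)$. K\"onig \cite[Theorem 2]{Koe} rediscovered the result in this form, by an induction on blocks. We also work block by block, and use Muzychuk's theorem at the steps where no cycle splits. The other steps need the following observation.

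\begin{proposition}\label{propComm}
Let $K\leq\Sym_n$, let $X$ be a set of permutations contained in a coset $Ky$, each with exactly $k$ cycles, and let $\pi$ be a finite set of primes greater than $k$. Suppose that for every $x\in X$ we have $x_\pi\in K$ and all primes in $\pi$ divide $\ord(x)$. Suppose also that elements of $X$ with equal $\pi'$-parts commute. Then $|X|\leq\theta(\pi)|K|$.
\end{proposition}

\begin{proof}
Let $x\in X$ and $z:=x_{\pi'}$. The $\pi$-parts of the elements of $X$ with $\pi'$-part $z$ generate an abelian $\pi$-subgroup $U_z\leq K$ centralizing $x$. All elements of $U_zz$ have $\pi'$-part $z$. So the sets $U_zz$, for the different $z$, are disjoint subsets of $Ky$ covering $X$. It suffices to bound the proportion of $X$ in each of them.

The group $U_z$ permutes the $k$ cycles of $x$, and does so trivially because the primes in $\pi$ exceed $k$. Hence each element of $U_zz$ acts on each cycle of $x$ as a power of $x$. An element of $X\cap U_zz$ has only $k$ cycles, so it acts on each cycle as a generator. For $p\in\pi$, choose a cycle of length divisible by $p$. Restriction to it, followed by projection onto $\IZ/p\IZ$, is a homomorphism on $U_z\langle z\rangle$ that is trivial on $z$ and surjective on $U_z$. If $uz\in X$, then $u$ lies outside its kernel. These conditions concern different Sylow subgroups of $U_z$, so the proportion of $u$ satisfying all of them is $\theta(\pi)$.
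\end{proof}

\begin{lemma}\label{lemSieve}
Let $A$ be a transitive permutation group on a finite set $\Omega$, let $G\unlhd A$, and let $g\in G$ have $k$ cycles. Then
\[
\frac{|R_A(g)|}{|G|}\ll\theta(\ord(g))\log(2k).
\]
\end{lemma}

\begin{proof}
Put $\kappa:=\max\{k,k_0\}$. Take a maximal chain $\Omega_0,\ldots,\Omega_t$ of successively finer $A$-invariant partitions, from $\{\Omega\}$ to the partition into singletons. Let $A_i,G_i,g_i$ be the images of $A,G,g$ in the action on $\Omega_i$. Let $R_i:=R_{A_i}(g_i)$, and let $K_i$ be the kernel of $G_i\to G_{i-1}$. If $\delta_i$ is the largest proportion of $R_i$ in a coset of $K_i$, then
\[
|R_A(g)|/|G|\leq\delta_1\cdots\delta_t.
\]
Let $\pi_i$ be the set of primes dividing $\ord(g_i)$ but not $\ord(g_{i-1})$. These sets partition the prime divisors of $\ord(g)$.

Fix $i$ and $y\in R_i$, and write $K:=K_i$ and $X:=R_i\cap Ky$. We regard the members of $\Omega_{i-1}$ as blocks in $\Omega_i$. The stabilizer of a block in $A_i$ induces a primitive group $L$ on it.

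\emph{Case 1: $g_i$ and $g_{i-1}$ have equally many cycles.} Let $D$ be a cycle of $y$. It is a union of blocks, and every element of $X$ is a single cycle on it. The block size is $\ord(g_i)/\ord(g_{i-1})$, so all primes in $\pi_i$ divide $|D|$. Let $Y$ and $K^D$ be the groups induced on $D$ by $K\langle y\rangle$ and $K$. The cyclic group $Y/K^D$ has order $c$ dividing both $|D|$ and $\ord(g_{i-1})$. Power maps with exponent prime to $|Y|$ show that its $\phi(c)$ generating cosets contain equally many $|D|$-cycles. By Muzychuk's theorem, the proportion in each is at most $\theta(|D|)/\theta(c)\leq\theta(\pi_i)$. Thus $\delta_i\leq\theta(\pi_i)$.

\emph{Case 2: $g_i$ has more cycles than $g_{i-1}$.} This happens for fewer than $k$ values of $i$. For $x\in R_i$ and a block $B$, let $Z(x,B)$ be the cyclic group induced on $B$ by its stabilizer in $\langle x\rangle$. Its orbits are the nonempty intersections of $B$ with cycles of $x$, so there are at most $k$ of them. Apply Lemma \ref{lemPrim} to $L$ with parameter $\kappa$.

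Suppose that (a) holds. We show that again $\delta_i\leq\theta(\pi_i)$. This is clear if $K=1$. Otherwise let $N\leq K$ be a minimal normal subgroup of $A_i$. On a block it induces a nontrivial normal subgroup of $L$, so $N\cong\Alt_m^v$ for some $v$. By the conjugacy criterion, each rational class of $\Aut(N)=\Sym_m\wr\Sym_v$ is a single conjugacy class. The map $A_i\to\Aut(N)$ is injective on cosets of $N$, so Lemmas \ref{lemCoset}(1) and \ref{lemSimple}(1) give $\delta_i\leq2/(m-1)$. On the other hand, the primes in $\pi_i$ divide $|K|$ and hence $|L|$. So $\theta(\pi_i)\gg1/\log m$ by \eqref{eqMertens}. As $m>k_0^4$, the assertion follows if $k_0$ is large enough.

Suppose that (b) holds. Transported to a fixed block by an element of $A_i$, each $Z(x,B)$ determines a conjugacy class of subgroups of $L$. At most $k$ classes arise, because $A_i$ has at most $k$ orbits on the pairs $(\langle x\rangle,B)$. Let $J_i$ be the union of the corresponding sets $J(Z)$ and the set of primes up to $k$. Then $|J_i|\leq2\kappa^9$. Put $\pi:=\pi_i\setminus J_i$.

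For $x\in X$ we have $x_\pi\in K$. If $x,\tilde x\in X$ have the same $\pi'$-part, then $Z(x,B)_{\pi'}=Z(\tilde x,B)_{\pi'}$ for every block $B$, since $x$ and $\tilde x$ permute the blocks in the same way. By (b), $Z(x,B)$ and $Z(\tilde x,B)$ commute. They contain the restrictions of $x_\pi$ and $\tilde x_\pi$ to $B$. Hence $x_\pi$ and $\tilde x_\pi$ commute, and so do $x$ and $\tilde x$. Proposition \ref{propComm} gives $\delta_i\leq\theta(\pi_i\setminus J_i)$.

Let $J$ be the union of all the sets $J_i$ that occur. Then $|J|\leq2\kappa^{10}$ and $\delta_1\cdots\delta_t\leq\theta(\ord(g))/\theta(J)$. The lemma follows from \eqref{eqMertens}.
\end{proof}

\subsection{Groups with characteristically simple socle}

\begin{lemma}\label{lemKey}
Let $S$ be a nonabelian finite simple group, and let $S^n\leq H\unlhd A\leq\Aut(S^n)$, where $A$ is transitive on the $n$ simple factors. Let $x\in H$ have $k$ cycles, and put $\lambda:=|x^A|/|H|$.
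\begin{enumerate}
\item If $k=1$, then $\lambda\leq\as(S)$.
\item If $k\geq2$, then $\lambda\leq2\h(S)^2$ and
\[
\lambda\ll\as(S)\sqrt{\h(S)/k}\,\log^2\big(2\min\{k,|\Out(S)|\}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar A,\bar H,g$ be the images of $A,H,x$ in $\Out(S)\wr\Sym_n$, and put $R:=R_{\bar A}(g)$. Take $s$ and $a$ as in Lemma \ref{lemCoset}. Let $e:=\ord(a)$, a divisor of $\ord(g)$, and let $\nu$ be the number of generators of $\langle a\rangle$ conjugate to $a$ in $\Out(S)$. Choose $\alpha\in a$ with $\h(\alpha)=\h(a)$. Its automorphism orbit in $\langle S,\alpha\rangle$ meets $\nu$ of the $e$ cosets of $S$, each in proportion $\h(a)$. Hence
\begin{equation}\label{eqAS}
\h(a)\nu/e\leq\as(S).
\end{equation}

The units modulo $\ord(g)$ act transitively, by power maps, on the $\bar A$-classes in $R$, and these classes have equal size. If $g^j$ is conjugate to $g$, then $a^j$ lies in one of at most $s$ classes of $\Out(S)$. Each class contains at most $\nu$ generators of $\langle a\rangle$. So the stabilizer of $g^{\bar A}$ has image of order at most $s\nu$ in the units modulo $e$, and $R$ consists of at least $\phi(e)/(s\nu)$ classes. With \eqref{eqAS}, we get
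\begin{equation}\label{eqMain}
\lambda\leq P(x)\frac{|g^{\bar A}|}{|\bar H|}\leq P(x)\frac{s\nu}{\phi(e)}\frac{|R|}{|\bar H|}\leq\as(S)\cdot\frac{sP(x)}{\h(a)}\cdot\frac{|R|}{\theta(e)|\bar H|}.
\end{equation}

We now estimate $|R|/|\bar H|$. Take a chief series $\Out(S)=O_0>\cdots>O_t=1$. By \cite[Theorem 2.5.12]{GLS}, all its factors have prime order unless $S=\operatorname{P\Omega}_8^+(q)$ with $q$ odd. In that case $\Out(S)=\Sym_4\times\Phi$ with $\Phi$ cyclic. We then take $O_{t-1}$ to be the normal four-subgroup $V_4$ of $\Sym_4$, and it is the only exceptional factor.

Put $K_i:=\bar H\cap O_i^n$. Let $\delta_i$ be the largest proportion of the image of $R$ in a coset of $K_i/K_{i+1}$ in $\bar H/K_{i+1}$. Then $|R|/|\bar H|$ is at most $\delta_0\cdots\delta_{t-1}$ times the proportion of the image of $R$ in $\bar H/K_0\leq\Sym_n$. The last proportion is $\ll\theta(\ord(gK_0))\log(2k)$ by Lemma \ref{lemSieve}. For $k=1$ it is at most $\theta(\ord(gK_0))$ by Muzychuk's theorem.

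Let $p$ be a prime dividing $\ord(g)$ but not $\ord(gK_0)$. There is a unique $i$ such that $p$ divides $\ord(gK_{i+1})$ but not $c:=\ord(gK_i)$. Then $W:=O_i/O_{i+1}$ is a $p$-group, so different primes give different $i$. Work in $(\Out(S)/O_{i+1})\wr\Sym_n$, and put $V:=K_i/K_{i+1}\leq W^n$. A coset of $V$ containing the image $y$ of an element of $R$ equals $Vz$, where $z:=y_{\{p\}'}$ has order $c$ and has $k$ cycles. The map $v\mapsto(vz)^c$ is an endomorphism of $V$, and its image $U$ is centralized by $z$. So the support of each element of $U$ is a union of cycles of $z$. Whenever $vz$ is in the image of $R$, the support of $(vz)^c$ has the same size $w>0$ as that of $y^c$.

Suppose that $|W|=p>k$. On each cycle in the support of $U$, exactly a proportion $1/p$ of the elements of $U$ vanish. If $w$ is the size of the support of $U$, the proportion of suitable $v$ is at most $1-1/p$. Otherwise it is at most $k/p\leq1-1/p$. So $\delta_i\leq1-1/p$. If instead $W=V_4$ and $k=1$, then $U$ embeds in $W$, so $\delta_i\leq\frac34$.

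For (2): Here every prime $p>k$ is odd. Discarding the primes up to $k$ by means of \eqref{eqMertens}, we obtain
\[
|R|/|\bar H|\ll\theta(\ord(g))\log^2(2k)\leq\theta(e)\log^2(2k).
\]
The last factor of \eqref{eqMain} is also at most $1/\theta(e)\ll\log(2|\Out(S)|)$. Both assertions now follow from \eqref{eqMain} and Lemma \ref{lemCoset}(2).

For (1): Here $s=1$ and $P(x)\leq\h(a)$. Unless the case $W=V_4$ occurred above, we have $|R|/|\bar H|\leq\theta(\ord(g))\leq\theta(e)$, and \eqref{eqMain} gives $\lambda\leq\as(S)$. If that case did occur, then $|R|/|\bar H|\leq\frac32\theta(e)$. Moreover $n$ is odd, and $a$ has even order but odd order modulo $V_4$. Hence $a=v\varphi$ with $1\neq v\in V_4$ and $\varphi\in\Phi$ of odd order $e/2$. In particular $\nu=1$, and \eqref{eqMain} gives $\lambda\leq3\h(a)/(2e)$. The preimage of $V_4\times\langle\varphi\rangle$ is normal in $\Aut(S)$ and consists of $2e$ cosets of $S$, three of which meet the class of $\alpha$. Thus $3\h(a)/(2e)\leq\as(S)$.
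\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec3}

Let $G$ be a finite group, and let $g\in G$ lie in an automorphism orbit of maximal length. Take a maximal chain $1=G_0<\cdots<G_\ell=G$ of characteristic subgroups of $G$. Let $\lambda_i$ be the proportion of the image of $g^{\Aut(G)}$ in $G/G_i$, so that $\maol(G)=\lambda_0\leq\lambda_1\leq\cdots\leq\lambda_\ell$.

Every nonabelian composition factor $S$ of $G$ occurs in a factor $G_i/G_{i-1}\cong S^n$. Let $H,A,x$ be the images of $G,\Aut(G),g$ in the automorphism group of this factor. By maximality of the chain, they satisfy the hypotheses of Lemma \ref{lemKey}. Since $H$ is a quotient of $G/G_{i-1}$ and the orbit of $g$ maps onto $x^A$,
\begin{equation}\label{eqRed}
\maol(G)\leq\lambda_{i-1}\leq|x^A|/|H|.
\end{equation}

\subsection{Proof of Theorem \ref{thmB}}

For (1): Clearly no constant above $\mu(S)$ is admissible. For the converse we use the construction of \cite[Subsection 3.3]{Bor} with an arbitrary base group. Let $S$ be a composition factor of $G$, let $O$ be a largest automorphism orbit in $G$, and let $p$ be a prime. In $G\wr\IZ/p\IZ$, the elements outside $G^p$ whose cycle product lies in $O$ have proportion $(1-1/p)\maol(G)$. They form a single orbit under the group generated by the inner automorphisms, the diagonal action of $\Aut(G)$, and the coordinate permutations in $\AGL_1(p)$. The multiplicity of $S$ is at least $p$. Letting $p\to\infty$ shows that every positive constant below $\mu(S)$ is admissible.

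For (2) and (3): The inequality $\as(S)\leq\mu(S)$ is trivial. Since $k^{-1/2}\log^2(2k)$ is bounded, \eqref{eqRed} and Lemma \ref{lemKey} give an absolute constant $C_1$ with
\[
\mu(S)\leq\as(S)\max\big\{1,C_1\sqrt{\h(S)}\big\}.
\]
This proves (2) and, by Lemma \ref{lemSimple}(2), the Lie type case of (3). They also give $\mu(S)\leq\max\{\as(S),2\h(S)^2\}$. For $m\geq7$, Lemma \ref{lemSimple}(1) yields $2\h(\Alt_m)^2=8/(m-1)^2\leq2/m\leq\as(\Alt_m)$, which completes (3).

For (4): We have $\Aut(S)=\PGL_2(3^f)\rtimes\langle\varphi\rangle$ with $\varphi$ of order $f$, and $\Out(S)$ is cyclic of order $2f$. As $9^f-1\equiv8\pmod f$, the subgroup $\langle\varphi\rangle$ is a Sylow $f$-subgroup. So every $\beta\notin\PGL_2(3^f)$ is conjugate to some $\varphi^iy$ with $\varphi^i\neq1$ and $y\in\PGL_2(3)\cong\Sym_4$. Then $\h(\beta)=2/|\Cent_{\Sym_4}(y)|\leq\frac23$, with equality when $y$ has order $3$. In an almost simple group, the orbit of such a $\beta$ lies in one of at least $f$ cosets of $S$. For $\beta\in\PGL_2(3^f)$ we have $\h(\beta)\leq2f/(3^f-1)<2/(3f)$. Hence $\as(S)\leq2/(3f)$.

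Now take $\beta=\varphi y$ with $y\in\PSL_2(3)$ of order $3$. The group $(S\times S)\langle(\beta,\beta^{-1})\rangle$ consists of $f$ cosets of $S\times S$ and is normal in $\Aut(S)\wr\Sym_2$. The class of $(\beta,\beta^{-1})$ meets two of these cosets, each in proportion $\frac49$. So $\mu(S)\geq8/(9f)\geq\frac43\as(S)$.\qed

\subsection{Proof of Theorem \ref{thmA}(1,2)}

Let $S$ be a nonabelian composition factor of $G$. If $S$ is of Lie type, Theorem \ref{thmB}(2) and Lemma \ref{lemSimple}(2) give $\rho\leq\mu(S)\ll1/\log|S|$. The sporadic groups only affect the constant, so (2) follows.

To see that (2) is optimal, let $f:=\lfloor1/(6\rho)\rfloor\geq3$ and $S:=\PSL_2(2^f)$. A generating field automorphism has centralizer of order $6f$ in $\Aut(S)$. So $\maol(\Aut(S))\geq\rho$, while $|S|\geq4^f$.

For (1), put $M:=2\lfloor1/\rho+1/2\rfloor$, so that $M-1$ is the largest odd integer not exceeding $2/\rho$. By Stirling's formula, we can choose $\rho_0$ such that $M\geq8$ and $C^{1/\rho}<M!/2$ for all $\rho\leq\rho_0$. By (2), it remains to consider $S=\Alt_m$ with $m\geq7$. Theorem \ref{thmB}(3) gives $m'\leq2/\rho$, so $m\leq m'+1\leq M$. The bound is attained because $\maol(\Alt_M)=2/(M-1)\geq\rho$.\qed

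\subsection{Proof of Theorem \ref{thmA}(3)}

If $N=G_i/G_{i-1}$ is nonabelian, then $G/G_{i-1}\to\Aut(N)$ is injective on cosets of $N$ and sends the image of the orbit of $g$ into one conjugacy class. So $\lambda_{i-1}\leq\frac{18}{19}\lambda_i$ by Lemma \ref{lemCoset}(1) and \eqref{eqBors}.

Let the $j$-th nonabelian factor of the chain, counted from the bottom, be a power of the simple group $T_j$, and let $g$ have $k_j$ cycles on its simple factors. By the previous paragraph, \eqref{eqRed} and Lemma \ref{lemKey},
\[
\rho\ll\left(\tfrac{18}{19}\right)^{j}\as(T_j)\,k_j^{-1/2}\log^2(2|\Out(T_j)|).
\]
Lemma \ref{lemSimple} shows that $\as(T)^2\log^4(2|\Out(T)|)\log|T|\ll1$ for all nonabelian finite simple groups $T$. Therefore
\[
k_j\log|T_j|\ll\left(\tfrac{18}{19}\right)^{2j}\rho^{-2}.
\]
When the chain is refined to a chief series, this factor splits into one chief factor for each $G$-orbit on its simple factors, hence into at most $k_j$ of them. Summing over $j$ and applying the Jordan--H\"older theorem proves the bound.

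For optimality, recall that $M_{10}\setminus\Alt_6$ consists of two $\Aut(\Alt_6)$-classes of size $180$, with elements of orders $4$ and $8$. For even $k$, let $H_k$ be the subgroup of $M_{10}^k$ consisting of the tuples whose entries all lie in the same coset of $\Alt_6$. It is normal in $\Aut(\Alt_6)\wr\Sym_k$ and has $k$ chief factors isomorphic to $\Alt_6$. The tuples with $k/2$ entries in each of the two classes lie in one orbit, so
\[
\maol(H_k)\geq\frac12\cdot\frac1{2^k}\binom{k}{k/2}\geq\frac1{\sqrt{8k}}.
\]
It remains to take for $k$ the largest even integer not exceeding $1/(8\rho^2)$.\qed

\section{Concluding remarks}\label{sec4}

The formula in Theorem \ref{thmA}(1) does not hold for all $\rho$. At $\rho=\frac25$ it gives $360$, whereas $\PSL_2(8)$ has order $504$ and $\maol(\PSL_2(8))=\frac37$ \cite[Section 4]{Bor}. We have not solved the following.

\begin{problem}
Determine the range of $\rho$ on which Theorem \ref{thmA}(1) holds, and the optimal bound for the remaining values of $\rho$.
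\end{problem}

By Theorem \ref{thmB}(3), the inequality $\mu(S)\geq\as(S)$ can be strict only for $\Alt_5$, $\Alt_6$, the sporadic groups, and the members of finitely many families with a fixed Lie type and characteristic. Statements (2) and (4) of that theorem show that the following quantity is finite and at least $\frac43$.

\begin{question}
What is the supremum of $\mu(S)/\as(S)$ over all nonabelian finite simple groups $S$?
\end{question}

\end{document}
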